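\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\e}{\mathrm{E}}

\title[The Kirchhoff-Love limit for brittle plates]{A short proof of the Kirchhoff-Love limit for brittle linearly elastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

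\begin{document}

\begin{abstract}
Almi and Tasso computed the $\Gamma$-limit in $GSBD$ of the Griffith energy of a thin linearly elastic plate, and showed that the limit displacements are of Kirchhoff-Love type. We give a short proof of both results. The Kirchhoff-Love formula follows from the Fundamental Theorem of Calculus on almost vertical segments, with no approximation of the displacement and no Korn-type inequality. The $\Gamma$-convergence is proved independently of this formula.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this note is the behavior of a brittle, linearly elastic plate whose thickness tends to zero. Given a middle surface $\om\subseteq\R^{n-1}$ and a thickness $\rho>0$, the plate occupies the set $\Om_\rho:=\om\times(-\frac\rho2,\frac\rho2)$. Following Francfort and Marigo~\cite{FM}, a displacement~$u$ is assigned the energy
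\begin{equation}\label{e:griffith}
\F_\rho(u):=\frac12\int_{\Om_\rho}\C e(u)\cdot e(u)\,\di x+\HH^{n-1}(J_u)\,.
\end{equation}
Here $\C$ is the elasticity tensor, $e(u)$ is the strain, and the jump set~$J_u$ represents the crack. The natural domain of~$\F_\rho$ is the space $GSBD^2(\Om_\rho)$ of Dal Maso~\cite{DM}, whose elements need not be integrable. Definitions and assumptions are collected in Sections~\ref{s:preliminaries} and~\ref{s:setting}.

For plates without cracks, the limit $\rho\to0$ leads to the classical Kirchhoff-Love theory~\cite{ABP,Cia}. Brittle films with a bulk energy that controls the full gradient were studied in~\cite{BF}. In linearized elasticity, the crack path is prescribed in~\cite{FPZ}. Babadjian and Henao~\cite{BH} allowed arbitrary cracks, working in $SBD$ under a uniform bound on the displacements. This bound was removed by Almi and Tasso~\cite{AT}. We also mention~\cite{GG} on brittle beams and~\cite{Har} on Korn inequalities in thin cracked domains.

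The result of~\cite{AT} has two parts, restated below as Theorems~\ref{t:KL} and~\ref{t:limit}. After rescaling to~$\Om_1$, the energies $\Gamma$-converge to a Griffith functional with a reduced elasticity tensor. This functional is finite exactly on those $u\in GSBD^2(\Om_1)$ for which $e(u)e_n=0$ and the normal~$\nu_u$ to~$J_u$ is horizontal. Moreover, for every such~$u$ the component~$u_n$ depends only on $x'=(x_1,\dots,x_{n-1})$,
\begin{equation}\label{e:intro2}
u_\alpha(x',x_n)=\overline u_\alpha(x')-x_n\partial_\alpha u_n(x')\qquad\text{for }\alpha=1,\dots,n-1\,,
\end{equation}
and $J_u$ is a vertical cylinder. The difficulty lies in~\eqref{e:intro2}. Distributional derivatives are not available, and the definition of $GSBD$ gives no direct control of~$u_\alpha$ along vertical lines. In~\cite{AT} this is overcome by interpolating~$u$ on fine grids and estimating the projections of the cubes affected by the crack. The authors also point out that one could rely instead on the Korn-type results of~\cite{CCS}.

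Our aim is to show that neither tool is needed. It is enough to tilt the vertical lines slightly. Consider the segments $[x,x+z]$ with $z=he_\alpha+\tau e_n$, where $\tau$ is fixed and $h\to0$. The two constraints on~$u$ say that
\begin{itemize}
\item the strain along these segments is $e(u)z\cdot z=h^2e_{\alpha,\alpha}(u)$;
\item the points~$x$ whose segment meets the crack form a set of volume $O(h)$.
\end{itemize}
Hence $(u(x+z)-u(x))\cdot z=o(h)$ in measure. Dividing by~$h$ we obtain
\[
u_\alpha(x+\tau e_n)-u_\alpha(x)=-\tau\lim_{h\to0}\frac{u_n(x'+he_\alpha)-u_n(x')}{h}\,,
\]
so $u_\alpha$ is affine in~$x_n$. This is Proposition~\ref{p:affine}. The regularity of the coefficients and the shape of~$J_u$ are then obtained by comparing~$u$ with its vertical translations and reflections. Finally, we use a recovery sequence that does not involve~\eqref{e:intro2}, so that the two theorems become independent.

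Several ingredients are borrowed. The estimate on segments in Proposition~\ref{p:segments} is a form of a standard slicing argument, found for instance in~\cite{Cha,Iur,CCF} and in~\cite{AT} itself, and oblique slices of a thin film appear in the study of delamination in~\cite{BH}. Our $\Gamma$-liminf inequality follows~\cite{AT,BH}, and the corrector in the $\Gamma$-limsup inequality is of the kind familiar from purely elastic plates. What we believe to be new is the proof of Theorem~\ref{t:KL}. No result of~\cite{AT} is used.

\section{Preliminaries and notation}\label{s:preliminaries}

We write $\Ll^d$ and $\HH^k$ for the Lebesgue and Hausdorff measures, $e_1,\dots,e_n$ for the canonical basis of~$\R^n$, and $\M^d_s$ for the symmetric $d\times d$ matrices. Greek indices run from~$1$ to~$n-1$. In this section $U\subseteq\R^d$ is open and bounded; later $d$ will be $n$ or $n-1$.

It is convenient to express approximate limits through blow-ups. All blow-up limits are taken as $r\searrow0$, in measure with respect to~$y$ on bounded subsets of~$\R^d$. Let $g\colon U\to\R^m$ be measurable and let $x\in U$. If $m=1$, then $g$ is \emph{approximately differentiable} at~$x$, with gradient $\nabla g(x)$, when
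\[
\frac{g(x+ry)-g(x)}{r}\to\nabla g(x)\cdot y\,.
\]
We say that $g$ has \emph{traces} $g^\pm\in\R^m$ at~$x$ along $\nu\in\mathbb S^{d-1}$ if $g(x+ry)\to g^\pm$ on $\{\pm y\cdot\nu>0\}$, and we then put $[g](x):=g^+-g^-$. The \emph{jump set}~$J_g$ is the Borel set of points at which this happens with $[g](x)\neq0$ for some direction $\nu=:\nu_g(x)$. Since limits in measure are unique,
\begin{equation}\label{e:jump}
\text{if $g$ has traces at $x$ along some $\nu$, then}\quad x\in J_g\iff[g](x)\neq0\,.
\end{equation}

For $\xi\in\mathbb S^{d-1}$, $y\in\Pi^\xi:=\xi^\perp$, $B\subseteq U$, and $u\colon U\to\R^d$, the slices are
\[
B^\xi_y:=\{t\in\R:\ y+t\xi\in B\}\,,\qquad \hat u^\xi_y(t):=u(y+t\xi)\cdot\xi\,.
\]
A measurable function~$u$ belongs to $GSBD(U)$ if there is a finite positive Borel measure~$\Lambda$ on~$U$ with the following property. For every~$\xi$ we have $\hat u^\xi_y\in SBV_{loc}(U^\xi_y)$ for $\HH^{d-1}$-a.e.\ $y\in\Pi^\xi$, and for every Borel set $B\subseteq U$
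\begin{equation}\label{e:gsbd}
\int_{\Pi^\xi}\bigg(\int_{B^\xi_y}|(\hat u^\xi_y)'|\,\di t+\sum_{t\in B^\xi_y\cap J_{\hat u^\xi_y}}\min\big\{|[\hat u^\xi_y](t)|,1\big\}\bigg)\di\HH^{d-1}(y)\le\Lambda(B)\,.
\end{equation}
The prime denotes the density of the absolutely continuous part of the derivative. We shall use four general facts.

\smallskip\noindent\textbf{(F1) Rectifiability.} The jump set of any measurable function is covered, up to an $\HH^{d-1}$-null set, by countably many $C^1$ hypersurfaces \cite[Theorem~1.1 and Section~3.1]{DN}. For $u\in GSBD(U)$, $\nu_u$ is the approximate normal to~$J_u$ \cite[Theorem~6.2]{DM}.

\smallskip\noindent\textbf{(F2) Traces.} If $u\in GSBD(U)$ and $M\subseteq U$ is a $C^1$ hypersurface, then $u$ has traces along the normal to~$M$ at $\HH^{d-1}$-a.e.\ point of~$M$ \cite[Theorem~5.2]{DM}.

\smallskip\noindent\textbf{(F3) Strain and slices.} For $u\in GSBD(U)$ there is $e(u)\in L^1(U;\M^d_s)$ such that at a.e.\ $x\in U$
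\begin{equation}\label{e:strain}
\frac{u(x+ry)-u(x)}{r}\cdot y\to e(u)(x)y\cdot y\,.
\end{equation}
For every~$\xi$ and $\HH^{d-1}$-a.e.\ $y\in\Pi^\xi$ we have $(\hat u^\xi_y)'(t)=e(u)(y+t\xi)\xi\cdot\xi$ for a.e.~$t$, and $J_{\hat u^\xi_y}\subseteq(J_u)^\xi_y$ \cite[Theorems~8.1 and~9.1]{DM}.

\smallskip
For $1\le p<\infty$, $GSBD^p(U)$ consists of the functions $u\in GSBD(U)$ with $e(u)\in L^p$ and $\HH^{d-1}(J_u)<\infty$.

\smallskip\noindent\textbf{(F4) Closure.} Let $u_k\in GSBD^2(U)$ converge in measure to $u\colon U\to\R^d$, and let $\|e(u_k)\|_{L^2}+\HH^{d-1}(J_{u_k})$ be bounded. Then $u\in GSBD^2(U)$, $e(u_k)\rightharpoonup e(u)$ weakly in~$L^2$, and $\HH^{d-1}(J_u)\le\liminf_k\HH^{d-1}(J_{u_k})$. See \cite[Theorem~11.3]{DM}, or \cite[Theorem~1.1]{CC} with empty exceptional set.

\smallskip
We close with three elementary observations. First, $GSBD^p(U)$ is a vector space. Indeed, $GSBD(U)$ is one \cite[Remark~4.6]{DM}, and (F1)--(F2) give $J_{u+v}\subseteq J_u\cup J_v$ up to an $\HH^{d-1}$-null set.

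Second, let $A$ be an invertible symmetric matrix and set $u^A(x):=Au(Ax)$. Since $u^A(y+t\xi)\cdot\xi=u(Ay+tA\xi)\cdot A\xi$, the slices of~$u^A$ are rescaled slices of~$u$, with factors controlled by~$A$. Thus $u\in GSBD^p(U)$ implies $u^A\in GSBD^p(A^{-1}U)$. We have $J_{u^A}=A^{-1}J_u$ and, by~\eqref{e:strain} and the Area Formula,
\begin{equation}\label{e:change}
e(u^A)(x)=A\,e(u)(Ax)\,A\,,\qquad \HH^{d-1}(J_{u^A})=\frac1{|\det A|}\int_{J_u}|A\nu_u|\,\di\HH^{d-1}.
\end{equation}

Third, let $S\subseteq\R^{n-1}$ be a Borel set covered, up to an $\HH^{n-2}$-null set, by countably many $C^1$ hypersurfaces. The Area Formula on each of them gives
\begin{equation}\label{e:product}
\HH^{n-1}=\HH^{n-2}\otimes\Ll^1\qquad\text{on }S\times\R\,.
\end{equation}

\section{Setting of the problem and main results}\label{s:setting}

Let $n\ge2$, let $\om\subseteq\R^{n-1}$ be open and bounded, and let $I:=(-\frac12,\frac12)$, so that $\Om_1=\om\times I$. The tensor~$\C$ is symmetric and positive definite on~$\M^n_s$. This includes the isotropic case of~\cite{AT}, where $\C\e=\lambda\,\mathrm{tr}(\e)\,\mathrm{Id}+2\mu\e$ with $\mu>0$ and $2\mu+n\lambda>0$.

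To work on a fixed domain we introduce
\[
A_\rho:=\mathrm{diag}(1,\dots,1,1/\rho)\,,\qquad e^\rho(u):=A_\rho\,e(u)A_\rho\,,\qquad\phi_\rho(\nu):=|A_\rho\nu|\,.
\]
If $u\in GSBD^2(\Om_1)$, then $u^{A_\rho}$ is a displacement of~$\Om_\rho$. By~\eqref{e:change}, its energy per unit thickness is
\[
\E_\rho(u):=\frac1\rho\F_\rho(u^{A_\rho})=\frac12\int_{\Om_1}\C e^\rho(u)\cdot e^\rho(u)\,\di x+\int_{J_u}\phi_\rho(\nu_u)\,\di\HH^{n-1}.
\]
We set $\E_\rho(u):=+\infty$ for all other measurable $u\colon\Om_1\to\R^n$. We first identify the constraints that a bound on~$\E_\rho$ imposes in the limit.

\begin{proposition}\label{p:closure}
Let $\rho_k\to0$, and let $u_k\to u$ in measure with $\sup_k\E_{\rho_k}(u_k)<\infty$. Then $u\in GSBD^2(\Om_1)$, $e(u_k)\rightharpoonup e(u)$ weakly in~$L^2$, $e(u)e_n=0$ a.e.\ in~$\Om_1$, and $(\nu_u)_n=0$ $\HH^{n-1}$-a.e.\ on~$J_u$. Moreover,
\begin{equation}\label{e:lsc}
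\HH^{n-1}(J_u)\le\liminf_{k\to\infty}\int_{J_{u_k}}\phi_{\rho_k}(\nu_{u_k})\,\di\HH^{n-1}.
\end{equation}
\end{proposition}

\begin{proof}
For $\rho\le1$ we have $|e(u_k)|\le|e^\rho(u_k)|$ and $\phi_\rho\ge1$ on unit vectors. Hence (F4) gives $u\in GSBD^2(\Om_1)$, the weak convergence, and~\eqref{e:lsc}. Since $|e(u_k)e_n|\le\rho_k|e^{\rho_k}(u_k)|$ for large~$k$, we also get $e(u)e_n=0$.

Now fix $\sigma\in(0,1)$ and apply (F4) to $u_k^{A_\sigma}$ on~$\Om_\sigma$. By~\eqref{e:change}, and because $\phi_\sigma\le\phi_{\rho_k}$ for large~$k$,
\[
\frac1\sigma\int_{J_u}|(\nu_u)_n|\,\di\HH^{n-1}\le\int_{J_u}\phi_\sigma(\nu_u)\,\di\HH^{n-1}\le\liminf_{k\to\infty}\int_{J_{u_k}}\phi_\sigma(\nu_{u_k})\,\di\HH^{n-1}\le\sup_k\E_{\rho_k}(u_k)\,.
\]
As $\sigma$ is arbitrarily small, $(\nu_u)_n=0$.
\end{proof}

Accordingly, for $1\le p<\infty$ we define
\[
\KL^p(\Om_1):=\{u\in GSBD^p(\Om_1):\ e(u)e_n=0\text{ a.e.},\ (\nu_u)_n=0\ \HH^{n-1}\text{-a.e.\ on }J_u\}\,.
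\]
The first main result describes this space. The case $p=2$ is \cite[Theorem~3.2]{AT}, and the case $p=1$ is the extension indicated in the introduction of that paper.

\begin{theorem}\label{t:KL}
Every $u\in\KL^p(\Om_1)$ has the following properties:
\begin{itemize}
\item[$(i)$] $u_n$ agrees a.e.\ with a function of~$x'$ alone, which is approximately differentiable a.e.\ in~$\om$, and $\nabla u_n\in GSBD^p(\om)$;
\item[$(ii)$] the means $\overline u_\alpha(x'):=\int_Iu_\alpha(x',x_n)\,\di x_n$ exist for a.e.\ $x'\in\om$, the function $\overline u:=(\overline u_1,\dots,\overline u_{n-1})$ belongs to $GSBD^p(\om)$, and
\[
u_\alpha(x',x_n)=\overline u_\alpha(x')-x_n\partial_\alpha u_n(x')\qquad\text{for a.e.\ }(x',x_n)\in\Om_1\,;
\]
\item[$(iii)$] $J_u=(J_{\overline u}\cup J_{u_n}\cup J_{\nabla u_n})\times I$ up to an $\HH^{n-1}$-null set.
\end{itemize}
\end{theorem}

\begin{remark}
The null set in $(iii)$, which is implicit in~\cite{AT}, cannot be dropped. For $n=2$, $\om=(-1,1)$, and $u=(-x_2\,\mathrm{sign}\,x_1,\,|x_1|)$, the origin lies in $J_{\nabla u_2}\times I$ but not in~$J_u$.
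\end{remark}

We turn to the limit energy. For $\e\in\M^{n-1}_s$ and $\xi\in\R^n$, let $\e_\xi\in\M^n_s$ be the matrix with upper left block~$\e$ and last column~$\xi$, and put
\begin{equation}\label{e:C0}
\C_0\e\cdot\e:=\min_{\xi\in\R^n}\C\e_\xi\cdot\e_\xi\,.
\end{equation}
The minimizer~$\xi(\e)$ is unique and linear in~$\e$, so~\eqref{e:C0} is a nonnegative quadratic form. In the isotropic case
\[
\xi(\e)=-\frac{\lambda}{\lambda+2\mu}\,\mathrm{tr}(\e)\,e_n\,,\qquad\C_0\e\cdot\e=\frac{2\lambda\mu}{\lambda+2\mu}(\mathrm{tr}\,\e)^2+2\mu|\e|^2.
\]
Writing $\overline e(u)$ for the upper left $(n-1)\times(n-1)$ block of~$e(u)$, we define
\[
\E_0(u):=\frac12\int_{\Om_1}\C_0\overline e(u)\cdot\overline e(u)\,\di x+\HH^{n-1}(J_u)\qquad\text{for }u\in\KL^2(\Om_1)\,,
\]
and $\E_0(u):=+\infty$ otherwise. The second main result is \cite[Theorem~3.4]{AT}.

\begin{theorem}\label{t:limit}
As $\rho\to0$, the functionals~$\E_\rho$ $\Gamma$-converge to~$\E_0$ with respect to convergence in measure.
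\end{theorem}

\section{Proofs of Theorems~\ref{t:KL} and~\ref{t:limit}}\label{s:proofs}

Three propositions prepare the proof of Theorem~\ref{t:KL}. The first estimates the increments of a $GSBD$ function along segments, the second applies this estimate to almost vertical segments, and the third deals with functions that do not depend on~$x_n$.

\begin{proposition}\label{p:segments}
Let $u\in GSBD(\Om_1)$, $z\in\R^n\setminus\{0\}$, and $\delta>0$. Then the set
\[
B(z,\delta):=\big\{x:\ [x,x+z]\subseteq\Om_1,\ |(u(x+z)-u(x))\cdot z|>\delta\big\}
\]
satisfies
\[
\Ll^n(B(z,\delta))\le\frac1\delta\int_{\Om_1}|e(u)z\cdot z|\,\di x+\int_{J_u}|\nu_u\cdot z|\,\di\HH^{n-1}.
\]
\end{proposition}

\begin{proof}
Write $z=\ell\xi$ with $\ell=|z|$, and let $y\in\Pi^\xi$ be such that $g:=\hat u^\xi_y$ is in $SBV_{loc}$. For a.e.\ $t\in B(z,\delta)^\xi_y$, either $[t,t+\ell]$ meets~$J_g$, or
\[
\delta<\ell\,|g(t+\ell)-g(t)|\le\ell\int_t^{t+\ell}|g'|\,\di s\,.
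\]
The first alternative occurs on a set of measure at most $\ell\,\HH^0(J_g)$. By Chebyshev's inequality and Fubini's Theorem, the second occurs on a set of measure at most $\ell^2\delta^{-1}\int|g'|\,\di s$. We integrate these bounds over $y\in\Pi^\xi$, and conclude by (F3) and the Area Formula
\[
\int_{\Pi^\xi}\HH^0((J_u)^\xi_y)\,\di\HH^{n-1}(y)=\int_{J_u}|\nu_u\cdot\xi|\,\di\HH^{n-1}.\qedhere
\]
\end{proof}

For $0<|\tau|<1$ and a measurable function~$f$ on~$\Om_1$ we set
\[
I_\tau:=I\cap(I-\tau)\,,\qquad\Delta_\tau f(x):=f(x+\tau e_n)-f(x)\quad\text{for }x\in\om\times I_\tau\,.
\]
If $\Delta_\tau f=0$ a.e.\ for every~$\tau$, then Fubini's Theorem gives $f(x',s)=f(x',t)$ for a.e.\ $(x',s,t)$. In that case $f$ agrees a.e.\ with a measurable function of~$x'$.

\begin{proposition}\label{p:affine}
Let $u\in\KL^p(\Om_1)$. There are measurable functions $\overline u,\psi\colon\om\to\R^{n-1}$ and $w\colon\om\to\R$ such that
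\begin{equation}\label{e:affine}
u(x)=\big(\overline u(x')-x_n\psi(x'),\,w(x')\big)\qquad\text{for a.e.\ }x\in\Om_1\,.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\alpha$ and $0<|\tau|<1$, and let $z:=he_\alpha+\tau e_n$ with $h\ge0$. By the definition of $\KL^p(\Om_1)$ we have $e(u)z\cdot z=h^2e_{\alpha,\alpha}(u)$ and $|\nu_u\cdot z|\le h$. Proposition~\ref{p:segments} therefore yields
\begin{equation}\label{e:key}
\Ll^n(B(z,\delta))\le\frac{h^2}{\delta}\,\|e(u)\|_{L^1}+h\,\HH^{n-1}(J_u)\qquad\text{for every }\delta>0\,.
\end{equation}
Taking $h=0$ we find $\Delta_\tau u_n=0$ a.e. Since $\tau$ is arbitrary, $u_n(x)=w(x')$ a.e.\ for some~$w$.

Next we take $h>0$ and $\delta=\varepsilon h$, with $\varepsilon>0$ fixed. The right-hand side of~\eqref{e:key} tends to zero with~$h$. Hence, for every open $\om'\Subset\om$,
\[
\frac{(u(x+z)-u(x))\cdot z}{h}=u_\alpha(x+he_\alpha+\tau e_n)-u_\alpha(x)+\tau\,\frac{w(x'+he_\alpha)-w(x')}{h}
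\]
tends to zero in measure on $\om'\times I_\tau$ as $h\searrow0$. Translations are continuous for convergence in measure, so
\[
\frac{w(x'+he_\alpha)-w(x')}{h}\to-\frac{\Delta_\tau u_\alpha(x)}{\tau}\qquad\text{in measure on }\om'\times I_\tau\,.
\]
The left-hand side depends neither on~$x_n$ nor on~$\tau$. It thus converges locally in measure on~$\om$ to a function~$\psi_\alpha$, and $\Delta_\tau u_\alpha(x)=-\tau\psi_\alpha(x')$ a.e.\ for every~$\tau$. This says that $\Delta_\tau(u_\alpha+x_n\psi_\alpha)=0$. Therefore $u_\alpha+x_n\psi_\alpha$ agrees a.e.\ with a function $\overline u_\alpha(x')$.
\end{proof}

\begin{proposition}\label{p:cylinder}
Let $T$ be a bounded open interval, let $g\colon\om\to\R^m$ be measurable, and let $G(x):=g(x')$ on $\om\times T$.
\begin{itemize}
\item[$(a)$] $G$ has traces at~$x$ along $(\nu',0)$ if and only if $g$ has traces at~$x'$ along~$\nu'$, and the traces agree. Moreover, $J_G=J_g\times T$.
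\item[$(b)$] If $m=n-1$ and $(G,0)\in GSBD^p(\om\times T)$, then $g\in GSBD^p(\om)$.
\end{itemize}
\end{proposition}

\begin{proof}
The blow-ups $G(x+ry)=g(x'+ry')$ do not depend on~$y_n$, and neither does their limit. In particular $\nu_G$ is horizontal at every point of~$J_G$, and $(a)$ follows.

The slices of $(G,0)$ in a horizontal direction $(\xi,0)$ are the slices of~$g$ in the direction~$\xi$. So if~\eqref{e:gsbd} holds for $(G,0)$ with a measure~$\Lambda$, it holds for~$g$ with the measure $B\mapsto\Lambda(B\times T)/\Ll^1(T)$. Thus $g\in GSBD(\om)$. By (F3), $e(g)(x')=\overline e((G,0))(x)$ a.e., whence $e(g)\in L^p$. Finally, $(a)$, (F1), and~\eqref{e:product} give $\Ll^1(T)\,\HH^{n-2}(J_g)=\HH^{n-1}(J_G)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:KL}]
We choose the representative of~$u$ for which~\eqref{e:affine} holds everywhere. Integrating in~$x_n$ shows that the function~$\overline u$ in~\eqref{e:affine} is the mean defined in~$(ii)$. Steps~1 and~2 below give $(i)$ and~$(ii)$, and Step~3 gives~$(iii)$.

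\smallskip\noindent\emph{Step 1: $w$ is approximately differentiable a.e., and $\nabla w=\psi$.}
At a.e.\ $x\in\Om_1$, \eqref{e:strain} holds, $e(u)(x)e_n=0$, and $\psi(x'+ry')\to\psi(x')$, the last by approximate continuity of measurable functions. Fix such a point. By~\eqref{e:affine}, the left-hand side of~\eqref{e:strain} is the sum of a function of~$y'$ and of
\[
y_n\bigg(\frac{w(x'+ry')-w(x')}{r}-\psi(x'+ry')\cdot y'\bigg)\,.
\]
Its limit does not depend on~$y_n$. Taking odd parts in~$y_n$, we see that the bracket tends to zero in measure. Hence $(w(x'+ry')-w(x'))/r\to\psi(x')\cdot y'$, as claimed.

\smallskip\noindent\emph{Step 2: $\overline u,\psi\in GSBD^p(\om)$.}
We regard $\overline u$, $\psi$, and~$w$ also as functions on~$\Om_1$. For the reflection $R:=\mathrm{diag}(1,\dots,1,-1)$ we have $u^R=(\overline u+x_n\psi,-w)$. Therefore
\begin{equation}\label{e:pieces}
(\overline u,0)=\frac{u+u^R}{2}\in GSBD^p(\Om_1)\,,\qquad(\psi,0)=-\frac{\Delta_\tau u}{\tau}\in GSBD^p(\om\times I_\tau)\,,
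\end{equation}
and Proposition~\ref{p:cylinder}$(b)$ applies to both functions.

\smallskip\noindent\emph{Step 3: the jump set.}
Let $\Gamma:=J_{\overline u}\cup J_\psi\cup J_w\subseteq\om$, and let $M\subseteq\Om_1$ be a $C^1$ hypersurface. We apply (F2) to~$u$, whose last component is~$w$, and to the functions in~\eqref{e:pieces} with $\tau=\pm\frac14$; note that $I_{1/4}\cup I_{-1/4}=I$. It follows that $\overline u$, $\psi$, and~$w$ have traces along the normal to~$M$ at $\HH^{n-1}$-a.e.\ $x\in M$. At such a point, \eqref{e:affine}, \eqref{e:jump}, and Proposition~\ref{p:cylinder}$(a)$ give
\begin{align}
x\in J_u&\iff\big([\overline u]-x_n[\psi],\,[w]\big)(x)\neq0\,,\label{e:j1}\\
x'\in\Gamma&\iff\big([\overline u],\,[\psi],\,[w]\big)(x)\neq0\,.\label{e:j2}
\end{align}
The condition in~\eqref{e:j1} implies the one in~\eqref{e:j2}. By (F1), countably many hypersurfaces~$M$ cover $\HH^{n-1}$-almost all of~$J_u$. Thus $\HH^{n-1}(J_u\setminus(\Gamma\times I))=0$.

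For the opposite inclusion we take $M=N\times I$, where $N\subseteq\om$ is a $C^1$ hypersurface (a point if $n=2$). By Proposition~\ref{p:cylinder}$(a)$, the existence and the values of the three traces on~$M$ do not depend on~$x_n$. In view of~\eqref{e:product}, for $\HH^{n-2}$-a.e.\ $x'\in N\cap\Gamma$ the equivalences~\eqref{e:j1}--\eqref{e:j2} then hold for all $x_n\in I$. The vector in~\eqref{e:j1} is an affine function of~$x_n$, and by~\eqref{e:j2} it is not identically zero. Hence $(x',x_n)\in J_u$ for all $x_n\in I$ but at most one. By (F1), countably many hypersurfaces~$N$ cover $\HH^{n-2}$-almost all of~$\Gamma$. So~\eqref{e:product} and Fubini's Theorem yield $\HH^{n-1}((\Gamma\times I)\setminus J_u)=0$.
\end{proof}

It remains to prove the $\Gamma$-convergence, for which nothing else from this section is needed.

\begin{proof}[Proof of Theorem~\ref{t:limit}]
We begin with the $\Gamma$-liminf inequality. Let $\rho_k\to0$ and $u_k\to u$ in measure. We may assume that $\liminf_k\E_{\rho_k}(u_k)$ is finite and, after passing to a subsequence, that it is the limit of a bounded sequence. By Proposition~\ref{p:closure}, $u\in\KL^2(\Om_1)$ and $\overline e(u_k)\rightharpoonup\overline e(u)$ in~$L^2$. The upper left block of $e^{\rho_k}(u_k)$ is $\overline e(u_k)$, so convexity and~\eqref{e:C0} give
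\[
\int_{\Om_1}\C_0\overline e(u)\cdot\overline e(u)\,\di x\le\liminf_{k\to\infty}\int_{\Om_1}\C_0\overline e(u_k)\cdot\overline e(u_k)\,\di x\le\liminf_{k\to\infty}\int_{\Om_1}\C e^{\rho_k}(u_k)\cdot e^{\rho_k}(u_k)\,\di x\,.
\]
Together with~\eqref{e:lsc}, this proves $\E_0(u)\le\liminf_k\E_{\rho_k}(u_k)$.

For the $\Gamma$-limsup inequality it suffices to consider $u\in\KL^2(\Om_1)$. Given $\zeta\in C_c^\infty(\Om_1;\R^n)$, set
\[
Z(x):=\int_{-1/2}^{x_n}\zeta(x',t)\,\di t\,,\qquad u_\rho:=u+\big(2\rho Z_1,\dots,2\rho Z_{n-1},\,\rho^2Z_n\big)\,.
\]
The correction is smooth and tends to zero uniformly. Hence $u_\rho\in GSBD^2(\Om_1)$, $u_\rho\to u$ in measure, $J_{u_\rho}=J_u$, and $\phi_\rho(\nu_{u_\rho})=\phi_\rho(\nu_u)=1$ $\HH^{n-1}$-a.e.\ on~$J_u$. Since $e(u)e_n=0$,
\[
e^\rho_{\alpha,\beta}(u_\rho)=e_{\alpha,\beta}(u)+2\rho\,e_{\alpha,\beta}(Z)\,,\qquad e^\rho_{\alpha,n}(u_\rho)=\zeta_\alpha+\frac\rho2\,\partial_\alpha Z_n\,,\qquad e^\rho_{n,n}(u_\rho)=\zeta_n\,.
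\]
Thus $e^\rho(u_\rho)\to\overline e(u)_\zeta$ in~$L^2$, and
\[
\Gamma\text{-}\limsup_{\rho\to0}\E_\rho(u)\le\lim_{\rho\to0}\E_\rho(u_\rho)=\frac12\int_{\Om_1}\C\,\overline e(u)_\zeta\cdot\overline e(u)_\zeta\,\di x+\HH^{n-1}(J_u)\,.
\]
The left-hand side does not depend on~$\zeta$. We let $\zeta$ tend in~$L^2$ to the pointwise minimizer $\xi(\overline e(u))$ of~\eqref{e:C0}, which belongs to~$L^2$ because it is linear in~$\overline e(u)$. The right-hand side then tends to~$\E_0(u)$, and the theorem follows.
\end{proof}

\end{document}
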